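\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ftp}{f_{\rm tp}}
\newcommand{\fin}{f_{\rm int}}
\newcommand{\fsc}{f_{\rm sc}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}

\title{Large Interval and Trivially Perfect Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,m)$ be the number of edges of a chordal subgraph that can be guaranteed in every graph with $n$ vertices and $m$ edges. Gishboliner and Sudakov determined $f(n,m)$ up to $O_k(\sqrt n)$ when $m$ lies between the Tur\'an numbers $t_k(n)$ and $t_{k+1}(n)$. We show that the same number of edges can be found in much smaller classes. For fixed $k$ and large $n$, there is always a trivially perfect subgraph, and hence an interval subgraph, with $f(n,m)-O(k2^k)$ edges. The error term has the right order, even for interval subgraphs. For strongly chordal subgraphs there is no loss at all. We also solve the interval problem exactly at $m=\lfloor n^2/4\rfloor+1$ for large $n$.
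\end{abstract}

\section{Introduction}
Let $T_k(n)$ be the balanced complete $k$-partite graph on $n$ vertices, and let $t_k(n)$ be its number of edges. By Tur\'an's theorem, any graph with more edges contains a clique of size $k+1$. Many extremal problems ask how large a structure can be built from the cliques that appear in this way. Here the structures are chordal graphs, namely graphs in which every induced cycle is a triangle.

Erd\H{o}s and Laskar \cite{EL} asked for the largest number $f(n,m)$ of edges of a chordal subgraph that is guaranteed in all graphs with $n$ vertices and $m$ edges. Erd\H{o}s, Gy\'arf\'as, Ordman and Zalcstein \cite{EGOZ} proved that $f(n,n^2/4+1)=3n/2-1$ for even $n$. They also raised the problem for interval subgraphs, where they obtained partial results. Gishboliner and Sudakov \cite{GS} found $f(n,m)$ for $m\le t_3(n)+1$, and showed that if $m=t_k(n)+a$ and $t_k(n)<m\le t_{k+1}(n)$, then
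\begin{equation}\label{eq:GS}
f(n,m)=(k-1/k)n+\sqrt{2(k+1)a/k}+O_k(\sqrt n).
\end{equation}
They report that Hunter reduced the error to $O_k(1)$ for $a=1$. Their construction gives $f(n,m)\le g(n,m)$, and they conjectured equality. In a form convenient for us,
\[
g(n,m):=kn-\binom{k+1}2-D,
\]
where $D$ is the largest integer $0\le z\le n/k$ with $t_{k+1}(n+z)-nz\ge m$.

We strengthen \eqref{eq:GS} by restricting the subgraph. An \emph{interval graph} is an intersection graph of real intervals. A graph is \emph{trivially perfect} if it arises from a rooted forest by joining each vertex to all its ancestors. Equivalently, it has no induced path or cycle on four vertices. A vertex is \emph{simple} if the closed neighbourhoods of its neighbours form a chain under inclusion, and a graph is \emph{strongly chordal} if it can be dismantled by repeatedly deleting a simple vertex \cite{Farber}. Trivially perfect graphs are interval, interval graphs are strongly chordal, and strongly chordal graphs are chordal. The corresponding analogues of $f$ therefore satisfy
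\[
\ftp\le\fin\le\fsc\le f\le g.
\]
Our main result shows that all five functions are within a bounded distance of each other.

\begin{theorem}\label{thm:tp}
There is an absolute constant $C$ such that for all $k\ge1$, $n\ge n_0(k)$ and $t_k(n)<m\le t_{k+1}(n)$,
\[
\ftp(n,m)\ge g(n,m)-Ck2^k.
\]
\end{theorem}

In particular, \eqref{eq:GS} holds for all $n$ and $m$ with error $O_k(1)$ and with $\ftp$ or $\fin$ in place of $f$. One might expect the error in Theorem~\ref{thm:tp} to vanish, at least for interval subgraphs. This is false for every $k\ge2$, and the order $k2^k$ is optimal.

\begin{theorem}\label{thm:gap}
For every $k\ge2$ and $n\ge n_0(k)$ there is $t_k(n)<m\le t_{k+1}(n)$ with $\fin(n,m)\le g(n,m)-k2^k/32$.
\end{theorem}

The gap disappears in the next class of the chain.

\begin{theorem}\label{thm:sc}
For all $k\ge1$, $n\ge n_0(k)$ and $t_k(n)<m\le t_{k+1}(n)$, we have $\fsc(n,m)=g(n,m)$.
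\end{theorem}

Thus for large $n$ the bound conjectured in \cite{GS} is attained by strongly chordal subgraphs. Finally, interval subgraphs attain it up to and slightly beyond the threshold for triangles.

\begin{theorem}\label{thm:int}
There is $\varepsilon>0$ such that $\fin(n,m)=g(n,m)$ whenever $n$ is large and $1\le m\le(1/4+\varepsilon)n^2$. In particular, $\fin(n,t_2(n)+1)=\lfloor 3n/2\rfloor-1$ for large $n$.
\end{theorem}

\subsection{Proof ideas}
The inductions in \cite{EGOZ,GS} end by taking all edges that touch a clique. Once the clique has three vertices, this graph need not be interval or even strongly chordal. We use a stability argument instead.

A \emph{book} consists of a clique, its \emph{spine}, and an independent set of \emph{pages} joined to the whole spine. Disjoint unions of books are trivially perfect. We first show that either such a union exceeds $g(n,m)$ by $\Omega(n)$, or the host graph is close to one of an explicit family of graphs.

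Suppose that the host graph is close to a member with $k+1$ large classes. We sort the vertices with a binary decision tree which tests adjacency to a random vertex of each class in turn. Each vertex is joined to the tested vertices adjacent to it. The result is trivially perfect, and only the $O(2^k)$ tested vertices are wasted. A single tree does not give enough slack, so each vertex takes the better of two independent trees. For Theorem~\ref{thm:sc} we recover the wasted edges by linking the tested vertices through a sequence of cliques.

In the remaining case the host graph is close to $T_k(n)$, and we reduce to weighted forms of the problem for $k=1$.

\vspace{0.25cm}
Section~\ref{sec:upper} contains the constructions and Section~\ref{sec:one} treats $k=1$. Theorems~\ref{thm:tp} and~\ref{thm:sc} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:int} in Section~\ref{sec:int}.

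\section{Proof of Theorem \ref{thm:gap}}\label{sec:upper}
We start with notation. For an $n$-vertex graph $G$, put $p(v)=n-d(v)$ and $q(G)=\sum_vp(v)=n^2-2e(G)$. So $q(G)$ counts ordered non-adjacent pairs, including the pairs $(v,v)$. The \emph{deficiency} of a subgraph $H$ is $kn-\binom{k+1}2-e(H)$. A \emph{transversal clique} of some disjoint sets is a clique with exactly one vertex in each. Let
\[
\Phi(n,z)=\min\Big\{\sum_{i=0}^kn_i^2:\ n_i\in\mathbb Z,\ \sum_{i=0}^kn_i=n+z\Big\}-z^2 .
\]
Then $D$ is the largest $z\le n/k$ with $\Phi(n,z)\le n^2-2m$. We have $\Phi(n,z)=\varphi(n,z)+O(k)$, where
\begin{equation}\label{eq:phi}
\varphi(n,z):=\frac{(n+z)^2}{k+1}-z^2=\frac{n^2}k-\frac k{k+1}\Big(\frac nk-z\Big)^2 .
\end{equation}
This shows that $g$ equals the main terms of \eqref{eq:GS} up to $O_k(1)$. Also,
\begin{equation}\label{eq:step}
\Phi(n,z)-\Phi(n,z-1)=2\Big\lceil\frac{n-kz}{k+1}\Big\rceil,\qquad \Phi(n,\lfloor n/k\rfloor)=n^2-2t_k(n).
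\end{equation}
Hence $m>t_k(n)$ implies that $D+1\le n/k$ and $n^2-2m<\Phi(n,D+1)$.

Let us recall the construction of \cite{GS}. Take a complete $k$-partite graph with classes $Y_1,\dots,Y_{k-1}$ and $A\cup B\cup Z$, where $|Z|=z$, and add all edges between $A$ and $B$. This graph has
\begin{equation}\label{eq:construction}
q=\sum_i|Y_i|^2+(|A|+|B|+z)^2-2|A||B|=\sum_i|Y_i|^2+(|A|+z)^2+(|B|+z)^2-z^2 .
\end{equation}
For $z=D$, the best choice of sizes gives $q=\Phi(n,D)$, and so at least $m$ edges. A chordal subgraph is a forest on each of the pairs $(A,B)$, $(A,Y_i)$, $(B\cup Z,Y_i)$ and $(Y_i,Y_j)$. Summing over these pairs shows that its deficiency is at least $D$. Thus $f\le g$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $G$ consist of a balanced complete $(k+1)$-partite graph with classes $Y_0,\dots,Y_k$ and an independent set $Z$. For each $J\subseteq\{0,\dots,k\}$ with $|J|\ge2$, the set $Z$ contains $k2^k$ vertices of \emph{type} $J$, whose neighbourhood is $\bigcup_{i\notin J}Y_i$. No vertex of $Z$ lies in a $(k+1)$-clique.

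Let $z_0$ be the sum of $|J|-1$ over the vertices of $Z$, and let $d_i$ be the number of those whose type contains $i$. Then
\[
q(G)=\sum_i(|Y_i|+d_i)^2+O_k(1)=\Phi(n,z_0)+O_k(1).
\]
By \eqref{eq:step}, for large $n$ the number $m=e(G)$ lies in the required range and $D\le z_0$. So it suffices to show that every spanning interval subgraph $H$ has deficiency at least $z_0+k2^k/32$.

We may assume that $H$ contains a $(k+1)$-clique, as otherwise $e(H)\le(k-1)n$. Represent $H$ with distinct endpoints so that the intervals of this clique contain $0$. Sweep the line from $0$ to the right, and then from $0$ to the left. For each vertex $v$ outside the clique, let $b(v)$ be the number of other intervals that are open when we enter the interval of $v$. The deficiency of $H$ is $\sum_v(k-b(v))$. Every term is nonnegative, and a vertex of type $J$ contributes at least $|J|-1$. We may assume that equality holds for some vertex of each type, since otherwise the deficiency is at least $z_0+k2^k$.

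Call the set of indices $i$ for which an interval from $Y_i$ is open the \emph{state}. By our assumption, every set of size at most $k-1$ occurs as a state. Let $u_s$ count the steps at which the size of the state rises from $s$ to $s+1$. Over the two sweeps, it falls from $s+1$ to $s$ at most $u_s+2$ times. Therefore, for $1\le s\le k-1$,
\[
u_{s-1}+u_s\ge\binom{k+1}s-2\ge\frac13\binom{k+1}s .
\]
At a step counted by $u_s$, with $s\le k-1$, we enter a vertex $v\notin Z$ with $b(v)\le s+1$. Also $b(v)\le k-1$, because $Z$ meets no $(k+1)$-clique. Hence $k-b(v)\ge(k-s)/2$. The deficiency thus exceeds $z_0$ by at least
\[
\frac12\sum_{s=0}^{k-1}(k-s)u_s\ge\frac1{12}\sum_{s=1}^{k-1}(k-s)\binom{k+1}s=\frac{(k-1)(2^k-1)}{12}\ge\frac{k2^k}{32}.\qedhere
\]
\end{proof}

\section{The case $k=1$}\label{sec:one}
For $k=1$ we have $g(n,m)=\min\{r:t_2(r)\ge m\}-1\le2\sqrt m$. The next two lemmas, the first with zero weights, prove Theorems~\ref{thm:tp}, \ref{thm:sc} and~\ref{thm:int} for $m\le t_2(n)$. The first is a rooted and weighted version of the argument for \cite[Theorem~1.4]{GS}.

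\begin{lemma}\label{lem:cat}
Let $\Gamma$ be a graph with nonnegative integer weights $\sigma(v)$, and let $r\ge1$. If $e(\Gamma)-\sum_v\sigma(v)>t_2(r)$, then $\Gamma$ has an interval subgraph $F$ with an edge $ww'$ such that $e(F)-\sigma(w)-\sigma(w')\ge r$.
\end{lemma}
\begin{proof}
We show by induction on $v(\Gamma)$ that, in addition, the interval of any prescribed vertex $x$ can be made to start strictly first. Put $d'(v)=d(v)-\sigma(v)$, and note that $t_2(r)-t_2(r-1)=\lfloor r/2\rfloor$.

If $d'(x)\le0$, apply induction to $\Gamma-x$ and add $x$ as an isolated vertex. If $1\le d'(x)\le\lfloor r/2\rfloor$, apply induction to $\Gamma-x$ with parameter $r-1$, prescribing a neighbour $y$ of $x$, and add the edge $xy$. If $x$ has a neighbour $y$ with $d'(y)\le\lfloor r/2\rfloor$, apply induction to $\Gamma-y$ with parameter $\max(r-1,1)$, prescribing $x$, and add the edge $xy$. In the remaining case $x$ has a neighbour $y$ with $d'(x)+d'(y)\ge r+1$. Take $ww'=xy$, and let $F$ consist of the $d(x)+d(y)-1$ edges touching $x$ or $y$.
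\end{proof}

\begin{lemma}\label{lem:stars}
Let $\Gamma$ have $E\ge1$ edges and maximum degree $\Delta$. Then $\Gamma$ has a trivially perfect subgraph $F$ with
\[
e(F)\ge\Delta+\min\{E/\Delta,\,2\sqrt E\}-O(1)\ge2\sqrt E-O(1),
\]
in which all but at most $25$ components are single edges. The implied constants are absolute.
\end{lemma}
\begin{proof}
A maximal matching has at least $E/(2\Delta)$ edges, which suffices if $\Delta\le\sqrt E/5$. So assume that $\Delta+2\sqrt E\le11\Delta$. For $i=1,\dots,25$, let $x_i$ be a vertex with the most neighbours outside $A_1\cup\dots\cup A_{i-1}$, and let $A_i$ be the set of these neighbours. Put $s_i=|A_i|$, so that $\Delta=s_1\ge s_2\ge\cdots$. Let $R$ be the set of vertices in no $A_i$, and let $N$ be a maximal matching in $\Gamma[R]$.

Remove all the $x_j$ from $N$ and from the sets $A_i$. Join each $x_i$ to what remains of $A_i$, add a largest star inside that set, and add what remains of $N$. The star has at least $e(A_i)/\Delta-O(1)$ edges, so the resulting graph $F$ satisfies
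\[
e(F)\ge\sum_is_i+\sum_ie(A_i)/\Delta+e(N)-O(1).
\]
If $s_{24}>\Delta/2$, then $\sum_is_i\ge11\Delta$ and we are done. Otherwise, the greedy choice gives
\[
E-\sum_ie(A_i)\le\sum_{i\le24}s_is_{i+1}+s_{25}^2+2s_{25}e(N)\le\Delta\Big(\sum_{i\ge2}s_i+e(N)\Big).
\]
Hence $e(F)\ge\Delta+E/\Delta-O(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm:tp} and \ref{thm:sc}}\label{sec:main}
Both theorems follow by taking $z=D+1$ in the next statement.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $n\ge n_0(k)$ and $0\le z\le n/k$, with $z$ an integer. Every $n$-vertex graph $G$ with $q(G)<\Phi(n,z)$ has a trivially perfect subgraph of deficiency at most $z+Ck2^k$, where $C$ is absolute, and a strongly chordal subgraph of deficiency less than $z$.
\end{theorem}

Fix $k$ and suppose that there is a sequence of counterexamples with $n\to\infty$. We pass to subsequences freely. Asymptotic notation refers to this sequence and is uniform over vertices. Implied constants may depend on $k$ and on the sequence unless we say otherwise. Let $z/n\to\zeta$, and put
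\[
P=\frac{1+\zeta}{k+1},\qquad\alpha=P-\zeta=\frac{1-k\zeta}{k+1}\ge0 .
\]
By \eqref{eq:step}, $e(G)>t_k(n)$. Since $G$ is a counterexample,
\begin{equation}\label{eq:star}
\text{every trivially perfect subgraph of $G$ has at most $kn-z+o(n)$ edges.}
\end{equation}

Our strongly chordal subgraphs will be built from \emph{walks}. A walk starts with a \emph{current} $(k+1)$-clique. A \emph{swap} replaces one current vertex by a new vertex adjacent to the other $k$. A \emph{double swap} replaces two current vertices by two new ones, again forming a clique. Joining vertices which are ever current together gives an interval graph. Suppose that each vertex $v$ outside the walk is then attached by $k-\ell(v)$ edges. The deficiency of the resulting graph is $\sum_v\ell(v)$ plus the number of double swaps.

For nonempty sets $J,J'\subseteq\{0,\dots,k\}$, define
\[
\kappa(J,J')=|J\cap J'|-(|J|-1)(|J'|-1).
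\]
We always have $\kappa\le1$. Equality holds exactly when one set is a singleton contained in the other, or when $J=J'$ has size $2$.

\subsection{The approximate structure}
We need a local form of Tur\'an's theorem. A different bound in terms of the largest clique at each vertex is due to Adak and Chandran \cite{AC}. The proof below deletes a low-degree vertex of a clique, as in \cite{EGOZ,GS}.

\begin{lemma}\label{lem:local}
Let $F$ be a graph on $N$ vertices. Let $\omega(v)$ be the size of a largest clique containing $v$, truncated at $k+2$, and put $\delta(v)=k+1-\omega(v)$. Then $q(F)\ge\varphi(N,s)-N$ for every real $s\le\sum_v\delta(v)$.
\end{lemma}
\begin{proof}
Use induction on $N$. If $F$ has no $(k+1)$-clique, then $q(F)\ge N^2/k\ge\varphi(N,s)$. Otherwise let $K$ be such a clique. Every vertex $u$ is non-adjacent to at least $1+\delta(u)$ vertices of $K$, so some $v\in K$ has $p(v)\ge(N+s)/(k+1)$. As $\delta(v)\le0$, deleting $v$ does not decrease $\sum\delta$. Hence
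\[
q(F)=q(F-v)+2p(v)-1\ge\varphi(N-1,s)+\frac{2(N+s)}{k+1}-N\ge\varphi(N,s)-N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:structure}
If $\alpha=0$, then $G$ differs in $o(n^2)$ pairs from a copy of $T_k(n)$. If $\alpha>0$, there are a partition $V(G)=Y_0\cup V_1\cup\dots\cup V_k$ and a set $Z\subseteq V_1\cup\dots\cup V_k$ with
\[
|Y_0|=\alpha n+o(n),\qquad|V_i|=Pn+o(n),\qquad|Z|=\zeta n+o(n),
\]
such that $G$ differs in $o(n^2)$ pairs from the complete $(k+1)$-partite graph on these parts with the edges between $Y_0$ and $Z$ removed.
\end{lemma}
\begin{proof}
We use two standard facts on graph limits \cite{Lovasz}. Along a subsequence, all subgraph densities of $G$ converge to those of a symmetric measurable function $\cW:[0,1]^2\to[0,1]$. If $\cW$ is a $\{0,1\}$-valued step function, then $G$ differs in $o(n^2)$ pairs from a corresponding blow-up.

Call a tuple of points a clique if $\cW>0$ on all its pairs. Let $\omega(x)$ be the largest $s\le k+2$ such that the $(s-1)$-tuples forming a clique with $x$ have positive measure. Put $\delta=k+1-\omega$ and $p(x)=\int(1-\cW(x,y))\,dy$. By Fubini's theorem, for $s\le k+2$ the points of almost every $s$-clique have $\omega\ge s$. Also $\int p\le\varphi(1,\zeta)$.

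First we show that $\int\delta\ge\zeta$. For each $s\le k+1$, choose $N$ independent random $s$-tuples of vertices of $G$. With probability $1-o(1)$ no vertex is repeated. Make each other vertex a page of a largest chosen clique in its neighbourhood, if there is one. The expected number of edges of this union of books, divided by $n$, tends to $k-\int\delta$ as $n\to\infty$ and then $N\to\infty$. Now use \eqref{eq:star}.

Next we perturb vertex weights, in the manner of Motzkin and Straus \cite{MS}. Let $h$ be a bounded positive function. Apply Lemma~\ref{lem:local} to large $\cW$-random graphs whose points are sampled with density proportional to $h$. The law of large numbers gives
\[
\iint h(x)h(y)(1-\cW(x,y))\,dx\,dy\ge\varphi\Big(\int h,\ s\Big)\qquad\text{for all }s\le\int h\delta .
\]
Take $h=1+t\psi$ and $s=\zeta+t\int\psi\delta$, where $\psi$ is bounded and $|t|$ is small. At $t=0$ equality must hold, so the derivatives of the two sides agree there. Since $\psi$ is arbitrary,
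\begin{equation}\label{eq:lagrange}
\int p=\varphi(1,\zeta)\qquad\text{and}\qquad p=P+\alpha\delta\quad\text{almost everywhere.}
\end{equation}

Suppose that the $(k+1)$-cliques have measure zero. By the removal lemma, $G$ can be made $K_{k+1}$-free by deleting $o(n^2)$ edges. As $e(G)>t_k(n)$, the Erd\H{o}s--Simonovits stability theorem \cite{Sim} shows that $G$ differs from $T_k(n)$ in $o(n^2)$ pairs. Then $\varphi(1,\zeta)=1/k$, so $\alpha=0$. From now on assume that the $(k+1)$-cliques have positive measure. We will obtain the second structure and show that $\alpha>0$.

For almost every clique $(x_0,\dots,x_k)$ and almost every $u$, at least $1+\delta(u)$ of the numbers $\cW(u,x_i)$ vanish. Integrating gives $\sum_ip(x_i)\ge1+\zeta=(k+1)P$. But $\delta(x_i)\le0$, so $p(x_i)\le P$ by \eqref{eq:lagrange}. Equality therefore holds throughout. This means that $p(x_i)=P$ for all $i$, and that for almost every $u$, exactly $1+\delta(u)$ of the numbers $\cW(u,x_i)$ are $0$ and the rest are $1$. Call such a clique \emph{good}. If two good cliques differ only in that $x$ is replaced by $y$, then $\cW(\cdot,x)=\cW(\cdot,y)$ almost everywhere. We say that $x,y$ are \emph{twins}.

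The $(k+2)$-cliques have measure zero. Otherwise, take one in which all $(k+1)$-subsets are good and all points satisfy $\delta=-1$ and $p=P+\alpha\delta$. Then $\alpha=0$, so $p=1/k$ almost everywhere. The points of the clique are pairwise twins, so a set of measure $P$ has $\delta(u)=k$. These points have $p(u)=1$, a contradiction. Thus $\delta\ge0$ almost everywhere.

By Fubini's theorem we can fix a good clique $(x_0,\dots,x_k)$ with the following property. For each $i$, the set $Y_i$ of points that form a clique with $\{x_j:j\ne i\}$ has positive measure, and almost all these cliques are good. Give $u$ the type $J(u)=\{i:\cW(u,x_i)=0\}$, which has size $1+\delta(u)\ge1$. We now ignore null sets. The set $Y_i$ consists of the points of type $\{i\}$, and these are twins of $x_i$. So $\cW(u,\cdot)$ equals $0$ on $Y_i$ if $i\in J(u)$, and $1$ otherwise. Also $\cW$ vanishes on pairs with the same type of size $2$, since these points have $\omega=k$, while an edge between them would extend to a $(k+1)$-clique. Hence $1-\cW(u,v)\ge\kappa(J(u),J(v))$.

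Each set $V_i=\{u:i\in J(u)\}$ has measure $P$, so $\int(|J|-1)=\zeta$. Thus
\[
\iint\kappa=(k+1)P^2-\zeta^2=\int p,
\]
and consequently $1-\cW=\kappa$. In particular $\kappa\ge0$, so all types have size at most $2$, and the types of size $2$ pairwise intersect. They cannot include a triangle, because its three types together with the other $k-2$ sets $Y_i$ would span $(k+1)$-cliques. So they have a common element, say $0$. The set $Z$ of points with types of size $2$ has measure $\zeta$, and $Y_0=V_0\setminus Z$ has measure $\alpha$. Hence $\alpha>0$, and $\cW$ is the step function described in the lemma.
\end{proof}

Call a vertex \emph{typical} if its neighbourhood differs in $o(n)$ vertices from its neighbourhood in the graph given by Lemma~\ref{lem:structure}. For a suitable choice of this $o(n)$ term, all but $o(n)$ vertices are typical.

\subsection{The case $\alpha>0$}
Put $V_0=Y_0\cup Z$ and $Y_i=V_i\setminus Z$. Then for $0\le i\le k$,
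\begin{equation}\label{eq:sizes}
|V_i|=Pn+o(n),\qquad|Y_i|=\alpha n+|Z\setminus V_i|+o(n).
\end{equation}
We may assume that all the ratios $|Z\cap V_i|/n$ converge. Finitely many books with typical spines give $k$ edges to almost every vertex outside $Z$, and $k-1$ edges to almost every vertex of $Z$. This is $kn-z-o(n)$ edges in total. Any additional book can be used alongside them, so \eqref{eq:star} implies the following.
\begin{itemize}
\item[$(\dagger)$] No $(k+1)$-clique has $\Omega(n)$ common neighbours, and no $k$-clique has $\Omega(n)$ common neighbours in $Z$.
\end{itemize}
It follows that every vertex $v$ has $o(n)$ neighbours in one of $V_0,\dots,V_k$. Indeed, otherwise $v$ has $\Omega(n)$ neighbours in each of $V_1,\dots,V_k$ and in $Z$, or else in each of $Y_0,\dots,Y_k$. In either case $v$ and some typical neighbours form a clique violating $(\dagger)$.

Define the \emph{type} of $v$ by $J(v)=\{i:|N(v)\cap Y_i|<|Y_i|/2\}$. This set is nonempty, and it equals $\{i:v\in V_i\}$ when $v$ is typical. Write $\kappa(u,v)=\kappa(J(u),J(v))$ and
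\[
\epsilon(u,v)=\mathbf 1_{uv\notin E(G)}-\kappa(u,v),\qquad\epsilon(v)=\sum_u\epsilon(u,v).
\]
Call a pair \emph{wrong} if $\epsilon(u,v)\ne0$. There are $o(n^2)$ wrong pairs.

Let $z_0=\sum_v(|J(v)|-1)=z+o(n)$, and let $n_i=Pn+o(n)$ count the vertices whose type contains $i$. Then $\sum_{u,v}\kappa(u,v)=\sum_in_i^2-z_0^2\ge\Phi(n,z_0)$. By \eqref{eq:step}, $\Phi(n,z)-\Phi(n,z_0)=\lambda(z-z_0)$ for some $\lambda=(2\alpha+o(1))n$. So the hypothesis $q(G)<\Phi(n,z)$ gives
\begin{equation}\label{eq:budget}
z_0+\frac1\lambda\sum_v\epsilon(v)<z.
\end{equation}
Also $\sum_u\kappa(u,v)=\sum_{i\in J(v)}n_i-(|J(v)|-1)z_0$, and hence
\begin{equation}\label{eq:vertexbudget}
|J(v)|-1+\frac{2\epsilon(v)}\lambda=\frac{p(v)-Pn}{\alpha n}+o(1).
\end{equation}

Fix $\gamma>0$, small in terms of $k$, $\alpha$ and the positive limits of $|Z\cap V_i|/n$. Constants in $O(\gamma)$ will not depend on $\gamma$. Call a vertex \emph{tight} if it lies in at most $\gamma n$ wrong pairs, and \emph{loose} otherwise. There are $o(n)$ loose vertices. Let $L_i$ be the set of tight vertices of type $\{i\}$; it differs from $Y_i$ in $o(n)$ vertices. For tight $v$, let $b(v)$ count its neighbours in $\bigcup_{i\in J(v)}L_i$, and let $\sigma(v)$ count its non-neighbours in $\bigcup_{i\notin J(v)}L_i$. Both numbers are at most $\gamma n$.

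\begin{claim}\label{cl:lanes}
Each $L_i$ is independent. If a tight vertex $v$ with $i\in J(v)$ has a neighbour $y\in L_i$, then $|L_i|=\alpha n+o(n)$.
\end{claim}
\begin{proof}
An edge in $L_i$ extends to a $(k+1)$-clique with $\Omega(n)$ common neighbours, contrary to $(\dagger)$. If the second statement fails, then by \eqref{eq:sizes} we have $i\ne0$ and $|Z\cap V_j|=\Omega(n)$ for some $j\notin\{0,i\}$. For typical $u\in Z\cap V_j$ we have $\kappa(u,v)=1-|J(v)\setminus\{0,j\}|$. This cannot be negative, as $v$ is tight. So $J(v)\setminus\{0,j\}=\{i\}$ and $\kappa(u,v)=0$. Thus $v$ and $y$ are adjacent to most of $Z\cap V_j$ and to most of each $Y_l$ with $l\notin\{0,i,j\}$. Adding a typical vertex from each such $Y_l$ to the edge $vy$ gives a $k$-clique violating $(\dagger)$.
\end{proof}

Let $b=\sum_{v\text{ tight}}b(v)$. Let $B$ count the edges between tight vertices having the same type of size $2$. Among pairs of tight vertices, $\epsilon$ is negative only on the edges counted by $b$ or $B$, where it equals $-1$. As there are $o(n)$ loose vertices,
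\begin{equation}\label{eq:split}
\sum_v\epsilon(v)\ge\sum_{v\text{ loose}}(2\epsilon(v)-o(n))+\sum_{v\text{ tight}}\sigma(v)-2b-2B.
\end{equation}

If $B\le b/2$, let $S$ and $F$ be empty. Otherwise, some type $J$ of size $2$ accounts for $\Omega(B)$ of the $B$ edges. By averaging, some transversal clique $S$ of the sets $L_i$, $i\notin J$, is complete to both ends of $\Omega(B)$ of these edges. Among the latter choose a star or a matching $F$ with $\Omega(\sqrt B)$ edges. Since $B=o(n^2)$, in this case
\begin{equation}\label{eq:F}
e(F)\ge6B/\lambda\ge(2b+2B)/\lambda.
\end{equation}

Now take two complete binary trees with levels $0,\dots,k$. Label each node on level $i$ independently by a uniformly random vertex of $L_i$. Condition on the event $\mathcal E$ that the labels are distinct, avoid $S$, and are adjacent whenever they lie on different levels. This event has probability $1-o(1)$.

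A vertex $v$ descends each tree from the root, going left if it is adjacent to the label it meets, and right otherwise. Its \emph{score} is the number of adjacent labels that it meets. Let $\ell(v)$ be $k$ minus the larger of its two scores. For $v\in V(F)$, set $\ell(v)=1$ instead. Before conditioning, the $2k+2$ labels met by $v$ are independent and uniform in their sets.

\begin{claim}\label{cl:loose}
There is a constant $\eta>0$ such that $\E\ell(v)\le(p(v)-Pn)/(\alpha n)-\eta$ for all loose $v$.
\end{claim}
\begin{proof}
Suppose that along a subsequence some loose $v$ satisfies $\E\ell(v)\ge(p(v)-Pn)/(\alpha n)-o(1)$. We may assume that $|N(v)\cap Y_i|/|Y_i|\to\theta_i$ for each $i$, and that $v$ has $o(n)$ neighbours in $V_l$. Then
\[
p(v)-Pn\ge\sum_{i\ne l}(1-\theta_i)|Y_i|+|Z\setminus(V_l\cup N(v))|-o(n).
\]
In the limit, each score is a sum of independent Bernoulli variables with means $\theta_i$, where $\theta_l=0$. Hence $\E\ell(v)\le\sum_{i\ne l}(1-\theta_i)+o(1)$. Taking the larger of two scores improves this by $\Omega(1)$ unless all $\theta_i\in\{0,1\}$.

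Comparing these bounds and using \eqref{eq:sizes}, we see that all $\theta_i\in\{0,1\}$, that $v$ is adjacent to all but $o(n)$ vertices of $Z\setminus V_l$, and that $|Z\setminus V_i|=o(n)$ for $i\in J(v)\setminus\{l\}$. The last property gives $\kappa(u,v)=\mathbf 1_{u\in V_l}$ for all but $o(n)$ vertices $u\in Z$. So $v$ lies in $o(n)$ wrong pairs, both within $Z$ and within the sets $Y_i$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:tight}
For tight $v$ we have $\E\ell(v)\le|J(v)|-1+\sigma(v)/\lambda$. If $S$ is empty, then $3b(v)/\lambda$ may be subtracted from this bound.
\end{claim}
\begin{proof}
We may assume that $v\notin V(F)$. If $\ell(v)>|J(v)|-1$, then in both trees $v$ meets a non-adjacent label on a level outside $J(v)$. This has probability $O(\sigma(v)^2/n^2)=O(\gamma)\sigma(v)/n$, so it contributes at most $\sigma(v)/\lambda$ to the expectation.

Now let $S$ be empty. Fix one of the trees, a level $i\in J(v)$ and a neighbour $y\in L_i$ of $v$. Consider the event that $v$ meets $y$ on this level of this tree, that no other label it meets forms a wrong pair with it, and that $\mathcal E$ holds. Since $v$ and $y$ are tight, this event has probability at least $(1-O(\gamma))/|L_i|$. On it, $\ell(v)=|J(v)|-2$. There are $2b(v)$ such events, and they are disjoint. By Claim~\ref{cl:lanes}, their total probability is at least $(2-O(\gamma))b(v)/(\alpha n)\ge3b(v)/\lambda$.
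\end{proof}

Combining \eqref{eq:budget}--\eqref{eq:F} with Claims~\ref{cl:loose} and~\ref{cl:tight}, we can fix the labels so that
\begin{equation}\label{eq:total}
\sum_v\ell(v)-e(F)<z.
\end{equation}
Since the sets $L_i$ are independent, all their vertices have $\ell\ge0$.

Call the labels and the vertices of $S$ \emph{hubs}. Make the hubs into a rooted forest in which $S$ is a path, and a label $h$ is an ancestor of the labels in its left subtree. Join each hub to its ancestors. Join $V(F)$ to $S$ and add the edges of $F$. Join each other vertex to the adjacent labels that it meets in its better tree; these are a hub and all its ancestors, or the empty set. The resulting subgraph of $G$ is trivially perfect. There are at most $2^{k+2}+k$ hubs, and each other vertex $v$ receives $k-\ell(v)$ edges to hubs. By \eqref{eq:total}, the deficiency is at most $z+5k2^k$.

For the strongly chordal subgraph, construct a walk whose current clique is always a transversal of $L_0,\dots,L_k$. Start with non-hubs and traverse the forest of hubs depth first. On entering a hub, swap it in. On leaving it, swap it for a new non-hub. We require every non-hub in the walk to be adjacent to all hubs in the other sets $L_i$. Each choice excludes only $O(\gamma)n$ vertices, so the walk exists. Attach the vertices outside the walk as before, including the edges of $F$.

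If $h$ is an ancestor of $h'$, then $N[h']\subseteq N[h]$ in the graph obtained. So the attached vertices can be deleted one by one as simple vertices, beginning with the leaves of $F$. What remains is an interval graph. The whole graph is therefore strongly chordal, and its deficiency is less than $z$ by \eqref{eq:total}. This completes the case $\alpha>0$.

\subsection{The case $\alpha=0$}\label{sec:zero}
We first remove the vertices of low degree. Choose $\gamma\to0$ so slowly that $\gamma^2n\ge1$, $n/k-z\le\gamma^2n$, and the set $X=\{v:p(v)\ge n/k+\gamma n\}$ has size at most $\gamma^2n$. If $X\ne\emptyset$, then by \eqref{eq:phi},
\begin{align*}
q(G)-q(G-X)&\ge|X|(2n/k+2\gamma n-\gamma^2n),\\
\Phi(n,z)-\Phi(n-|X|,z-k|X|)&\le|X|(2n/k+O(\gamma^2n)).
\end{align*}
So $G-X$ satisfies the hypothesis with $z-k|X|$ in place of $z$. The deficiency of any subgraph of $G-X$ is exactly $k|X|$ larger when measured in $G$. We may thus replace $G$ by $G-X$, and assume that $p(v)\le n/k+o(n)$ for all $v$.

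\begin{claim}\label{cl:cases}
There is a partition $V(G)=W\cup V_1\cup\dots\cup V_k$ with $|V_i|=n/k+o(n)$, in which every vertex of $V_i$ has $o(n)$ non-neighbours in each other $V_j$, and one of the following holds.
\begin{itemize}
\item[(I)] All parts are independent and $W\ne\emptyset$. There is a set $Y$ of size $n-n/k+o(n)$, with $\Omega(n)$ vertices in each $V_i$, such that $|N(w)\triangle Y|=o(n)$ for all $w\in W$.
\item[(II)] The set $W$ is empty and $V_2,\dots,V_k$ are independent. The graph $\Gamma=G[V_1]$ is triangle-free and has $o(n)$ non-isolated vertices.
\end{itemize}
\end{claim}
\begin{proof}
Start with the partition $V_1,\dots,V_k$ from Lemma~\ref{lem:structure}. Books with typical spines give $k-1$ edges to almost every vertex. Suppose that a clique $A$ has $\Omega(n)$ common neighbours in each of $j$ classes, where $|A|+j\ge k+1$. Using spines that consist of $A$ and $j-1$ typical vertices, we can give $|A|+j-1$ edges to almost all of these common neighbours. We say that $A$ \emph{promotes} them, and that it promotes them \emph{twice} if $|A|+j=k+2$. Disjoint cliques $A$ can be used together in a trivially perfect graph. By \eqref{eq:star}, there are at most $n-n/k+o(n)$ promotions in total.

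A vertex with $o(n)$ neighbours in $V_i$ has $o(n)$ non-neighbours outside $V_i$, by the degree condition. We move it to $V_i$. If this applies to every vertex, put $W=\emptyset$. An edge inside $V_i$ promotes almost all vertices outside $V_i$, and a triangle promotes them twice. So only one class, say $V_1$, spans edges, and it spans no triangle. Suppose that $\Gamma$ has $\Omega(n)$ non-isolated vertices. Its degrees are $o(n)$, so it contains an edge $A$ and a disjoint star forest with $\Omega(n)$ edges. Some transversal clique of $V_2,\dots,V_k$ is complete to both ends of most of these edges. Joining it to them gains $\Omega(n)$ edges beyond the promotions by $A$, contrary to \eqref{eq:star}. Hence (II) holds.

Otherwise, along a subsequence, some $w$ has $\Omega(n)$ neighbours in every class. It promotes $Y:=N(w)$, so $|Y|=n-n/k+o(n)$. Any other such vertex promotes its own neighbourhood, which must therefore differ from $Y$ in $o(n)$ vertices. Thus every vertex either has $o(n)$ neighbours in some class, or has a neighbourhood within $o(n)$ of $Y$. Let $W$ consist of the vertices of the second kind; none of them is typical. An edge inside $W$ would promote $Y$ twice. An edge inside $V_i$, together with $w$, would promote $(V(G)\setminus V_i)\cup Y$. Both are impossible, so (I) holds.
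\end{proof}

\begin{claim}\label{cl:slack}
Let $z_0=n/k-o(n)$ be an integer and let $M\ge0$. Suppose that
\begin{align*}
q(G)&\ge\textstyle\sum_i|V_i|^2+|W|^2+2|W|z_0+M&&\text{in case (I),}\\
q(G)&\ge\textstyle\sum_i|V_i|^2-2t_2(|V_1|-z_0)+M,\quad z_0\le|V_1|,&&\text{in case (II).}
\end{align*}
Then $z_0+cM/n<z$ for every fixed $c\ge0$ and large $n$.
\end{claim}
\begin{proof}
Each right-hand side is nondecreasing in $z_0$ and is at least $\Phi(n,z_0)+M$. In case (I) this follows from $|W|^2+2|W|z_0=(|W|+z_0)^2-z_0^2$, and in case (II) from \eqref{eq:construction}. As $q(G)<\Phi(n,z)$, we get $z_0<z$. Then \eqref{eq:step} gives $M<\Phi(n,z)-\Phi(n,z_0)=o(n)\cdot(z-z_0)$.
\end{proof}

Let $U=V(G)\setminus W$ in case (I), and $U=V(G)\setminus V_1$ in case (II). A \emph{missing pair} is a non-adjacent pair of vertices from different parts.

\paragraph{The trivially perfect subgraph.}
In case (I), let $\cA$ be the family of singletons of $W$. In case (II), let $\Gamma$ have $E$ edges and maximum degree $\Delta$. Take $F$ from Lemma~\ref{lem:stars}, or let $F$ be empty if $E\le300$. Since $\Gamma$ is triangle-free, $F$ consists of a matching and at most $25$ stars. Fix a \emph{centre} for each of these stars. Let $\cA$ be a largest matching in $\Gamma$ having no edge between two centres. In both cases $\nu:=|\cA|\ge1$.

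For $u\in U$, let $\theta_u$ be the proportion of members of $\cA$ to which $u$ is not complete, and put $\mu=\sum_{u\in U}\theta_u^2$. By considering two independent random members, we find $A,A'\in\cA$, possibly equal, such that at most $\mu$ vertices of $U$ are complete to neither.

For $V_i\subseteq U$, put $L_i=\{u\in V_i:\theta_u<1/2\}$. Up to $o(n)$ vertices, $L_i$ equals $Y\cap V_i$ in case (I) and $V_i$ in case (II). In case (II), let $L_1$ be the set of isolated vertices of $\Gamma$. Every vertex has $o(n)$ non-neighbours in each $L_i$ outside its own part.

Let $M_0$ count all missing pairs, and let $M$ count those that meet $\bigcup_iL_i$. Each $u\in U$ lies in at least $\nu\theta_u$ missing pairs with vertices of members of $\cA$. If $u\notin\bigcup_iL_i$, these pairs are counted by $M_0-M$. Otherwise they are counted by $M$, and $\theta_u\ge2\theta_u^2$. Hence
\[
M_0\ge\nu\mu+M/2.
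\]

In case (I) we have $\mu=n/k+o(n)$ and $q(G)=\sum_i|V_i|^2+|W|^2+2M_0$. So Claim~\ref{cl:slack} applies with $z_0=\lfloor\mu\rfloor$. In case (II),
\[
q(G)=\sum_i|V_i|^2-2E+2M_0\ge\sum_i|V_i|^2-2(E-\nu\mu)+M,
\]
and $E-\nu\mu>0$ because $e(G)>t_k(n)$. So the claim applies with $z_0=|V_1|-r$, where $r=o(n)$ is least with $t_2(r)\ge E-\nu\mu$. By Vizing's theorem, $E\le\nu(\Delta+1)+300\le\nu\Delta'$, where $\Delta'=\Delta+301$. Thus $0<E-\nu\mu\le(E/\Delta')(\Delta'-\mu)$. The AM--GM inequality and Lemma~\ref{lem:stars} now give, with absolute constants,
\begin{equation}\label{eq:r}
r\le2\sqrt{E-\nu\mu}+2\le\Delta'-\mu+\min\{E/\Delta',2\sqrt E\}+2\le e(F)-\mu+O(1).
\end{equation}

Set aside the centres and the vertices of $A\cup A'$. Divide the other vertices into $O(k)$ groups, each contained in one part, and assign each group a clique $Q$ to which it is complete, as follows.
\begin{itemize}
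\item The vertices of a class $V_i\subseteq U$ that are complete to $A$ form a group with $Q=A$. Of the rest, those complete to $A'$ form a group with $Q=A'$.
\item In case (II), the leaves of each star form a group, with $Q$ its centre.
\item The remaining vertices of each part form a group with $Q=\emptyset$.
\end{itemize}
Extend $Q$ to a spine for its group by adding a transversal clique of those sets $L_j$ that lie in parts meeting neither $Q$ nor the group. Choose this clique at random among unused vertices complete to $Q$. A vertex $v$ of the group fails to be complete to it with probability $O(M_v/n)$, where $M_v$ counts the pairs containing $v$ that contribute to $M$. So we can choose all spines with $O(M/n)$ failures in total. Form the books, omitting the failed vertices and the vertices used in spines. In case (II), add the matching edges of $F$ both of whose ends are pages of the group of $V_1$ with $Q=\emptyset$.

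The sets $A,A'$ are equal or disjoint, and each contains at most one centre. Placing centres first in the rooted forest, we see that the resulting graph is trivially perfect. A page receives $k$ edges from its spine if it lies in $W$ or its group has $Q\ne\emptyset$, and $k-1$ edges otherwise. The spines contain $O(k^2)$ vertices in all. So, using \eqref{eq:r} in case (II), the deficiency is at most $z_0+O(M/n)+O(k^3)$, where the last constant is absolute. By Claim~\ref{cl:slack}, this is at most $z+Ck2^k$.

\paragraph{The strongly chordal subgraph.}
In case (I), choose $w\in W$ of maximum degree. Put $A=\{w\}$ and $z_0=|U\setminus N(w)|$, and list the singletons of $W$ as $A_1,\dots,A_s$. Claim~\ref{cl:slack} gives $z_0<z$.

In case (II), let $\sigma(v)$ count the non-neighbours of $v\in V_1$ in $U$. Put $E'=e(\Gamma)-\sum_v\sigma(v)$, so that $q(G)\ge\sum_i|V_i|^2-2E'$ and $E'\ge1$. Let $r$ be least with $t_2(r)\ge E'$, and put $z_0=|V_1|-r$. Again $z_0<z$. The interval subgraphs of $\Gamma$ are its \emph{caterpillar forests}, that is, forests in which each vertex has at most two non-leaf neighbours. Choose such a forest $F$ without isolated vertices, and an edge $A=\{w,w'\}$ of $F$, so as to maximize $e(F)-\sigma(w)-\sigma(w')$. By Lemma~\ref{lem:cat},
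\begin{equation}\label{eq:cat}
e(F)-\sigma(w)-\sigma(w')\ge r-1.
\end{equation}
List the edges of $F$ as $A_1,\dots,A_s$, component by component, so that the edges at each vertex are consecutive. Put $R=V_1\setminus V(F)$.

In both cases $s=o(n)$. For $V_i\subseteq U$, now let $L_i$ be the set of vertices of $V_i$ complete to $A$. Group the vertices $u$ of each such class by their \emph{trace} $N(u)\cap A$. In case (II), treat $R$ as one more group, with empty trace. For each group choose $O(\log n)$ transversal cliques of the sets $L_j$ outside its part, such that each member is complete to one of them. This is possible because a random transversal clique is complete to most of any prescribed subset of the group. Choose all these cliques disjoint, and assign each member to one that is complete to it.

We construct a walk whose current clique consists of some $A_j$ and a transversal of the sets $L_i$. To pass from $A_j$ to $A_{j+1}$, first swap the transversal for one complete to $A_j\cup A_{j+1}$. Then replace $A_j$ by $A_{j+1}$. This takes a double swap when we enter a new component of $F$, and a single swap otherwise. While $A_j=A$, do the following for each chosen clique $S$. Swap the transversal for one whose vertices are adjacent to all vertices of $S$ in other parts. Swap in the vertices of $S$, and then swap them out in reverse order. If the group of $S$ has trace $A$, exactly one set $L_i$ avoids $S$, and we also make one swap in this set while all of $S$ is current. All auxiliary vertices are taken outside the chosen cliques. Each choice excludes only $o(n)$ vertices, so the walk exists.

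The unused vertices with trace $A$ can be inserted into the walk, one after another, at the extra swap belonging to their clique $S$. Join every other unused vertex to its clique $S$ and to its trace, which has at most one element. The intervals of the trace and of $S$ are nested, and the same further vertices are attached to all members of $S$ and to the trace. So these vertices are simple, and the graph is strongly chordal.

In case (I) its deficiency is $z_0$. In case (II), if $F$ has $c$ components, the deficiency is
\begin{equation}\label{eq:def}
c-1+|R|+\sigma(w)+\sigma(w')=|V_1|-1-e(F)+\sigma(w)+\sigma(w'),
\end{equation}
which is at most $z_0$ by \eqref{eq:cat}. As $z_0<z$, Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:int}}\label{sec:int}
The range $m\le t_2(n)$ was treated in Section~\ref{sec:one}. If the theorem fails, there is a sequence of graphs with $t_2(n)<m\le t_2(n)+o(n^2)$ and no interval subgraph of deficiency less than $z=D+1$. Then \eqref{eq:star} holds with $k=2$ and $\alpha=0$, so Section~\ref{sec:zero} applies. We use the last walk constructed there, but place the vertices outside it at its two ends.

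In case (I), let $M$ count the missing pairs between $V_1$ and $V_2$, and put $Z_i=V_i\setminus L_i$. By averaging, we can start the walk with a vertex of $L_2$ having $O(M/n)$ non-neighbours in $Z_1$. Similarly, we can end it by swapping in a vertex of $L_1$ having $O(M/n)$ non-neighbours in $Z_2$. Extend these two intervals outwards, and represent their neighbours in $Z_1$ and $Z_2$, respectively, by points of the extensions. The deficiency is at most $z_0+O(M/n)$, which is less than $z$ by Claim~\ref{cl:slack}.

In case (II), put $\Sigma=\sum_{v\in R}\sigma(v)$. Start the walk with a vertex $y\in L_2$ having at most $3\Sigma/n$ non-neighbours in $R$. To the last current vertex of $L_2$, attach a path which alternates between $R$ and $V_2\setminus L_2$ and covers $V_2\setminus L_2$. Such a path can be found greedily, since $|V_2\setminus L_2|=o(n)$ and $|V_1\setminus R|=o(n)$. Attach the remaining neighbours of $y$ in $R$ to $y$, at the start of the walk. We obtain an interval graph whose deficiency exceeds \eqref{eq:def} by at most $\lfloor3\Sigma/n\rfloor$. So we may assume that $\Sigma\ge n/3$.

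By the maximality of $F$, the set $R$ is independent. Moreover, no $v\in V(F)$ has two neighbours in $R$. Indeed, after adding two such edges to $F$, at most one vertex has three non-leaf neighbours. Deleting an edge other than $ww'$ from it to one of these neighbours gives a larger caterpillar forest. Hence only $o(n)$ edges of $\Gamma$ touch $R$, and
\[
E'':=e(\Gamma-R)-\sum_{v\in V_1\setminus R}\sigma(v)\ge E'+\Sigma/2 .
\]
Let $r'$ be least with $t_2(r')\ge E''$. Lemma~\ref{lem:cat}, applied to $\Gamma-R$, and the maximality of $F$ show that \eqref{eq:cat} holds with $r'$ in place of $r$. Our deficiency is therefore at most $|V_1|-r'+3\Sigma/n$. Since $q(G)\ge\sum_i|V_i|^2-2t_2(r')+\Sigma$, Claim~\ref{cl:slack} shows that this is less than $z$, a contradiction.\qed

\section{Concluding remarks}
For $k\ge2$ and large $n$, the largest values of $f-\fin$ and $f-\ftp$ over $t_k(n)<m\le t_{k+1}(n)$ both have order $k2^k$. We have not determined $\fin(n,m)$ exactly for all $m$. The proof of Theorem~\ref{thm:gap} suggests that a formula would involve an optimization over families of subsets of $\{0,\dots,k\}$.

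Our use of compactness gives no explicit value of $n_0(k)$. We expect that this restriction can be removed.

\begin{conjecture}
Theorems~\ref{thm:tp} and~\ref{thm:sc} hold for all $n$.
\end{conjecture}

\begin{thebibliography}{9}
\bibitem{AC} R. Adak and L. S. Chandran, Vertex-based localization of Tur\'an's theorem, arXiv:2504.02806.
\bibitem{EGOZ} P. Erd\H{o}s, A. Gy\'arf\'as, E. T. Ordman and Y. Zalcstein, The size of chordal, interval and threshold subgraphs, \emph{Combinatorica} 9 (1989), 245--253.
\bibitem{EL} P. Erd\H{o}s and R. Laskar, A note on the size of a chordal subgraph, \emph{Congr. Numer.} 48 (1985), 81--86.
\bibitem{Farber} M. Farber, Characterizations of strongly chordal graphs, \emph{Discrete Math.} 43 (1983), 173--189.
\bibitem{GS} L. Gishboliner and B. Sudakov, Maximal chordal subgraphs, \emph{Combin. Probab. Comput.} 32 (2023), 724--741.
\bibitem{Lovasz} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.
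\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\end{thebibliography}

\end{document}
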